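\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}
\newcommand{\BG}{\mathbb G}
\newcommand{\BL}{\mathbb L}
\newcommand{\BW}{\mathbb W}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\CU}{\mathcal U}
\newcommand{\bF}{\breve F}
\newcommand{\tW}{\tilde W}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Fl}{\mathrm{Fl}}

\begin{document}

\title[Affine Deligne-Lusztig varieties and MV intersections]{Affine Deligne-Lusztig Varieties and Mirkovi\'c-Vilonen Intersections}
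\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"ortz, Haines, Kottwitz and Reuman expressed the dimension of an affine Deligne-Lusztig variety through intersections of Schubert cells with semi-infinite orbits. Later work extended this comparison to the top dimensional irreducible components.

We compare the varieties themselves. For an unramified group over any non-archimedean local field, any parahoric level and any $\s$-conjugacy class, we show that each of the resulting strata of an affine Deligne-Lusztig variety is a finite \'etale cover of the corresponding intersection.

We also describe the fibres of the reduction to a Levi subgroup, without any minuscule hypothesis. For the centralizer of the Newton point, they are isomorphic to parabolic Mirkovi\'c-Vilonen intersections, and the reduction morphism becomes locally trivial after multiplication by an affine space.
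\end{abstract}

\maketitle

\section{Introduction}

The construction of Deligne and Lusztig \cite{DL} has a counterpart over local fields, due to Rapoport \cite{Ra}, which describes the reduced loci of Rapoport-Zink spaces and of moduli spaces of local shtukas. Let $F$ be a non-archimedean local field, $\bF$ the completion of its maximal unramified extension and $\s$ the Frobenius. Let $G$ be an unramified reductive group over $F$ with Iwahori-Weyl group $\tW$, and let $\CK\subseteq G(\bF)$ be a $\s$-stable standard parahoric subgroup. For $w\in\tW$ and $b\in G(\bF)$, the affine Deligne-Lusztig variety is
\[
X_w(b)=\{g\CK\in G(\bF)/\CK\mid g^{-1}b\s(g)\in\CK\dot w\CK\}.
\]
We regard it as a perfect scheme, in both equal and mixed characteristic.

One of the few general tools for studying $X_w(b)$ is a comparison with varieties whose definition contains no Frobenius. Up to $\s$-conjugacy, $b$ lifts a length zero element for the Levi factor $M$ of a standard parabolic $P=MN$, and all its slopes on $\operatorname{Lie}N$ are negative. We then call $(P,b)$ \emph{normalized}. Let $\CU$ be the product of $N(\bF)$ and the pro-unipotent radical of the standard Iwahori subgroup of $M$. The $\CU$-orbits divide $X_w(b)$ into locally closed strata
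\[
X_{w,x}=X_w(b)\cap\CU\dot x\CK/\CK\qquad(x\in\tW),
\]
and to each of them we attach the intersection
\[
\Sigma_{w,x}=\CU b\s(\dot x)\CK/\CK\ \cap\ \dot x\CK\dot w\CK/\CK
\]
of an orbit with a translated Schubert cell. If $M$ is a torus and $\CK$ is hyperspecial, these are translates of the intersections studied by Mirkovi\'c and Vilonen \cite{MV}.

G\"ortz, Haines, Kottwitz and Reuman computed the dimensions of the strata from those of such intersections, see \cite{GHKR06} and \cite[Theorem 11.3.1]{GHKR10}. Their method passes through admissible subsets of the loop group and does not produce a morphism between the two varieties. Top dimensional irreducible components have since been compared in \cite{XZ,HV,ZZ,Nie} for affine Grassmannians, and in \cite[Theorem 6.1]{Sch} for integral classes at Iwahori level. This leaves the problem of relating the varieties themselves, which we solve as follows.

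\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro1}
Let $(P,b)$ be normalized and $w,x\in\tW$. Then there is a surjective finite \'etale morphism
\[
X_{w,x}\longrightarrow\Sigma_{w,x}.
\]
It is an isomorphism if $M$ is a torus, that is, if the Newton point of $b$ is regular.
\end{theorem}

Thus the two varieties have the same singularities, and their irreducible components have the same set of dimensions.

A closely related problem concerns the \emph{reduction to a Levi subgroup}. Let now $P=MN$ be any standard parabolic and $b\in M(\bF)$ any element. The projection $P\to M$ maps the part of $X_w(b)$ in $P(\bF)\CK/\CK$ to a union of affine Deligne-Lusztig varieties $Y_v$ for $M$, with $v\in\tW_M$. We write
\[
\beta\colon X^P_{w,v}\longrightarrow Y_v
\]
for the part over $Y_v$. This morphism is a main step in the proofs of the dimension formula \cite{GHKR06,Ham} and in the study of irreducible components \cite[\S5]{HV}. Recently, Li \cite{Li} investigated its geometry for $G=\mathrm{GL}_n$ at hyperspecial level, with $M$ the centralizer of the Newton point. For minuscule cocharacters he obtains a Zariski-locally trivial bundle of affine spaces \cite[Theorem 1.3]{Li}. For other cocharacters he gives examples in which the fibres are not affine spaces.

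We describe the fibres in general. Put
\[
S_{w,v}=N(\bF)\dot v\CK/\CK\ \cap\ \CK\dot w\CK/\CK,
\]
and let $e$ be the sum of the positive slopes of $\Ad(b)\s$ on $\operatorname{Lie}N$. By a \emph{covering} we mean a surjective morphism which, over every affine scheme, is a disjoint union of finite \'etale morphisms.

\begin{theorem}[Theorems \ref{thm:levi} and \ref{thm:exact}]\label{thm:intro2}
Let $b\in M(\bF)$, $w\in\tW$ and $v\in\tW_M$.
\begin{enumerate}
\item For every point $y\in Y_v$, there is a covering $\beta^{-1}(y)\times\BA^e\to S_{w,v}$ over the residue field of $y$.
\item There is an \'etale cover of $Y_v$ by affine schemes $U$, each admitting an integer $r\ge0$ and a covering over $U$
\[
(X^P_{w,v}\times_{Y_v}U)\times\BA^{e+r}\longrightarrow U\times S_{w,v}\times\BA^r.
\]
If $\CK$ is an Iwahori subgroup or $G=\mathrm{GL}_n$, a Zariski cover suffices.
\item If $0$ is not a slope of $\Ad(b)\s$ on $\operatorname{Lie}N$, the coverings in (1) and (2) are isomorphisms.
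\item If $(P,b)$ is normalized, then $\beta$ is a Zariski-locally trivial bundle with fibre $S_{w,v}$ over the intersection of $Y_v$ with any orbit of the standard Iwahori subgroup of $M$. This bundle is trivial if $\CK$ is an Iwahori subgroup.
\end{enumerate}
\end{theorem}

For a normalized pair we have $e=0$, so every fibre is isomorphic to $S_{w,v}$. For minuscule cocharacters this is an affine space, for every unramified group (Corollary \ref{cor:minuscule}). We do not know whether one can always take $r=0$ in (2) under the hypothesis of (3). In particular, we do not reprove the unstabilized local triviality of \cite[Theorem 1.3]{Li} over the whole base.

Both theorems are proved by choosing a section $s$ of an orbit map and evaluating the Lang map $g\mapsto g^{-1}b\s(g)b^{-1}$ on it. The result may be multiplied on the left by a function with values in $\CK$ without changing its double coset. We choose $s$ and this function so that the resulting map between two orbits is an isomorphism or a covering. The analysis of the Lang map along a central series, and the dimension count in each layer, go back to \cite[\S\S4--5]{GHKR06}. The technique of trivializing fibrations over affine Deligne-Lusztig varieties by lifts to the loop group is developed by Nie, Schremmer and Yu \cite{NSY}. We use their lifts of Schubert cells, and in Corollary \ref{cor:cox} their results on geometric Coxeter type.

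Section \ref{sec:2} fixes notation and collects facts about parahoric subgroups, lattices and unipotent groups. The maps between orbits are constructed in Section \ref{sec:3}. Theorem \ref{thm:intro1} is proved in Section \ref{sec:4} and Theorem \ref{thm:intro2} in Section \ref{sec:5}. Section \ref{sec:6} gives applications.

\section{Preliminary}\label{sec:2}

\subsection{}
Let $\e$ be a uniformizer of $F$, let $\mathbb F_q$ be the residue field and put $k=\overline{\mathbb F}_q$. For a perfect $k$-algebra $R$, let $\BW(R)$ be $R[\![\e]\!]$ in equal characteristic and $W(R)\otimes_{W(\mathbb F_q)}\CO_F$ in mixed characteristic. Put $\BL(R)=\BW(R)[1/\e]$. Each element of $\BL(R)$ has a unique expansion $\sum_{i\gg-\infty}[a_i]\e^i$ in Teichm\"uller digits, and $\s$ raises the digits to the $q$-th power. For an affine group $H$ over $F$ we put $LH(R)=H(\BL(R))$.

All schemes are perfect, and we view them as functors on perfect algebras. In particular $\BA^n$ is the perfect affine space. A \emph{section} is a right inverse in the category of set-valued functors. Quotients are formed pointwise, except for affine flag varieties and in the proof of Lemma \ref{lem:unip}.

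\subsection{}\label{sec:2.2}
Let $G$ be a reductive group over $\CO_F$ with maximal torus and Borel subgroup $T\subseteq B$. Let $W_0$ and $\tW$ be the finite Weyl group and the Iwahori-Weyl group. For $x\in\tW$ we choose a representative $\dot x$, and for each root $\alpha$ a parametrization $u_\alpha$ of the root subgroup over $\CO_{\bF}$. Let $P=MN\supseteq B$ be a parabolic subgroup over $\CO_F$ with $T\subseteq M$.

Let $\CK\subseteq LG$ be the parahoric subgroup of a facet in the apartment of $T$. From now on we do not require $\CK$ to be $\s$-stable, and we put $\CK'=\s(\CK)$. The affine flag variety $LG/\CK$ is an ind-scheme \cite{PR,Zhu,BS}. We define
\[
X_w(b)=\{g\CK\in LG/\CK\mid g^{-1}b\s(g)\in\CK\dot w\CK'\}.
\]
Here an $R$-point of $LG$ is said to lie in $\CK\dot w\CK'$ if its image in $LG/\CK'$ lies in the corresponding Schubert cell. For $x\in\tW$, right multiplication by $\dot x^{-1}$ identifies $X_w(b)$ with the variety obtained by the substitution
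\begin{equation}\label{eq:conj}
(\CK,w)\longmapsto(\dot x\CK\dot x^{-1},\,xw\s(x)^{-1}).
\end{equation}
This lets us move any orbit to the base point. In particular, the results of Section \ref{sec:5} apply to every $LP$-orbit in $LG/\CK$.

We use the following standard facts, see \cite{BT,PR,Zhu}.
\begin{enumerate}
\item[(a)] The group $\CK_M=\CK\cap LM$ is a parahoric subgroup of $LM$. With $N_0=\CK\cap LN$ we have $\CK\cap LP=N_0\rtimes\CK_M$. There are integers $n_\alpha$ such that $N_0=\prod_\alpha u_\alpha(\e^{n_\alpha}\BW)$, where $\alpha$ runs over the roots of $N$ in any order.
\item[(b)] The map $LM\to LM/\CK_M$ has sections \'etale-locally. It has sections Zariski-locally if the reductive quotient of $\CK_M$ is a product of general linear groups. This is the case if $\CK$ is an Iwahori subgroup or $G=\mathrm{GL}_n$.
\item[(c)] Let $\CI\subseteq LM$ be the Iwahori subgroup of an alcove in the apartment of $T$, and let $x\in\tW_M$. The orbit map $\CI\to\CI\dot x\CK_M/\CK_M$ has a section, given by a product of affine root coordinates (cf.\ \cite[Lemma 3.3]{NSY}).
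\item[(d)] For $v\in\tW_M$, the orbit map $\CK_M\to\CK_M\dot v\CK'_M/\CK'_M$ has sections Zariski-locally, and globally if $\CK$ is an Iwahori subgroup.
\end{enumerate}
For (d), apply (c) to the open orbit of an Iwahori subgroup of $\CK_M$, and translate this orbit by $\CK_M(k)$.

\subsection{}\label{sec:2.3}
Choose a $\s$-invariant dominant cocharacter $\chi$ with centralizer $M$. Let $N^i$ be the product of the root subgroups with $\langle\alpha,\chi\rangle\ge i$. Then $N=N^1\supseteq N^2\supseteq\cdots$ is a central series, stable under $M$ and $\s$. We call the quotients $V=N^i/N^{i+1}$ the \emph{layers} of $N$, and we use the same letter for their loop groups. The $u_\alpha$ identify a layer with a vector space over $\bF$, on which $\s$ acts semilinearly. The action of $M$ is linear, because it commutes with $\chi(t)$, which acts by the scalar $t^i$. The root coordinates give sections of $L(N/N^{i+1})\to L(N/N^i)$. By \S\ref{sec:2.2} (a), they preserve the images of $N_0$.

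A \emph{lattice} in $V$ over $\Spec R$ is a subfunctor $gV(\BW)$ with $g\in\mathrm{GL}(V)(\BL(R))$. It is \emph{monomial} if it has the form $\bigoplus_\alpha\e^{m_\alpha}\BW$ in root coordinates. For a monomial lattice $\Lambda$, discarding the digits of index at least $m_\alpha$ defines the \emph{truncation section} $s\colon V/\Lambda\to V$. If $\Gamma$ is another monomial lattice, then
\begin{equation}\label{eq:lip}
z\equiv z'\bmod \Gamma+\Lambda\quad\Longrightarrow\quad s(z)\equiv s(z')\bmod\Gamma .
\end{equation}
This is checked in each coordinate, since two elements of $\BL(R)$ are congruent modulo $\e^n$ exactly when their digits of index less than $n$ agree. Truncation also gives a section of $\Gamma\to(\Gamma+\Lambda)/\Lambda$.

By transport of structure, $V\to V/\Lambda$ has a section $s$ for every lattice $\Lambda$. Let $\Lambda''\subseteq\Lambda$ be lattices, and let $E$ be either $V$ or a lattice containing $\Lambda$. Then $z\mapsto(z,z-s(z))$ is an isomorphism
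\begin{equation}\label{eq:split}
E/\Lambda''\cong E/\Lambda\times\Lambda/\Lambda''\qquad\text{over }E/\Lambda .
\end{equation}

\subsection{}\label{sec:2.4}
Let $b\in M(\bF)$ and put $\Phi=\Ad(b)\circ\s$. Each layer $V$ is an isocrystal under $\Phi$. Let $e_V$ be the sum of its positive slopes, counted with multiplicity. If $\nu$ is the Newton point of $b$ in $M$, then
\[
e:=\sum_Ve_V=\sum_{\alpha\text{ root of }N}\max(\langle\alpha,\nu\rangle,0).
\]

Write $V=V_{>0}\oplus V_{=0}\oplus V_{<0}$ according to the sign of the slopes. By the Dieudonn\'e-Manin classification, there is a lattice $\Gamma=\Gamma_{>0}\oplus\Gamma_{=0}\oplus\Gamma_{<0}$ over $k$ with
\[
\Phi\Gamma_{>0}\subseteq\Gamma_{>0},\qquad\Phi\Gamma_{=0}=\Gamma_{=0},\qquad\Phi^{-1}\Gamma_{<0}\subseteq\Gamma_{<0}.
\]
Put $\Gamma'=\Gamma+\Phi\Gamma=\Gamma_{>0}\oplus\Gamma_{=0}\oplus\Phi\Gamma_{<0}$. Then the following hold, also after scaling $\Gamma$ by any power of $\e$.
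\begin{enumerate}
\item[(a)] The quotient $\Gamma'/\Phi\Gamma$ has length $e_V$, so it is isomorphic to $\BA^{e_V}$.
\item[(b)] The map $\Phi-1\colon\Gamma\to\Gamma'$ is surjective on geometric points. It is an isomorphism of functors if $V_{=0}=0$.
\end{enumerate}
Indeed, $\Phi-1$ has inverse $-\sum_{n\ge0}\Phi^n$ on $V_{>0}$ and $\sum_{n\ge1}\Phi^{-n}$ on $V_{<0}$. On $\Gamma_{=0}$ it is a direct sum of copies of $\s-1\colon\BW\to\BW$.

\subsection{}\label{sec:2.5}
Let $\CI_M\subseteq M(\BW)$ be the preimage of the Borel subgroup of $M$ opposite to $B\cap M$. Let $J$ be its pro-unipotent radical, and put $\CU=LN\rtimes J$.

\begin{definition}
The pair $(P,b)$ is \emph{normalized} if $b=\dot\tau$ for some $\tau\in\tW_M$ normalizing $\CI_M$, and all slopes of $\Phi$ on the layers of $N$ are negative.
\end{definition}

Every $\s$-conjugacy class in $G(\bF)$ arises from a normalized pair. Indeed, by \cite{Kot} it contains an element which is basic in the centralizer $M$ of its antidominant Newton point and has this Newton point in $M$. Basic classes of $M$ are represented by length zero elements of $\tW_M$.

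By the Iwasawa and Bruhat decompositions, every $\CU$-orbit in $LG/\CK$ contains a point $\dot x\CK$ with $x\in\tW$ (cf.\ \cite[\S11]{GHKR10}). The groups $\CU$ and $LN$ are increasing unions of pro-unipotent groups, and the part of an orbit in a given Schubert variety lies in the orbit of one of them. So the orbit of $\dot x\CK$ under $\CU$ or $LN$ is a locally closed sub-ind-scheme, isomorphic to the sheaf quotient by the stabilizer. This agrees with the pointwise quotient, which in root coordinates is an increasing union of affine spaces.

Let $(J^r)_{r>0}$ be the Moy-Prasad filtration \cite{MP} of $J$ at the barycentre of the alcove of $\CI_M$. It satisfies $[J,J^r]\subseteq J^{r+}$. The quotient $J^r/J^{r+}$ is a vector group over $k$. It is the sum of the affine root spaces of level $r$ and, if $r\in\BZ$, a copy of $X_*(T)\otimes k$. Every point of $J$ is uniquely a convergent product, in order of increasing level, of factors $u_\alpha([a]\e^n)$ and $\lambda(1+[a]\e^n)$, where $\lambda$ runs over a basis of $X_*(T)$. The subgroup $J_0=J\cap\CK$ consists of the products involving only those coordinates which lie in $\CK$. Hence the projections from $J$ to the $J/J^r$, and between these quotients, have sections which preserve the images of $J_0$. If $(P,b)$ is normalized, then $\Phi$ preserves each $J^r$ and acts on $J^r/J^{r+}$ by a $q$-semilinear bijection.

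\subsection{}
A morphism of functors $X'\to X$ is a \emph{covering} if, for every affine scheme $U\to X$, the fibre product $X'\times_XU$ is a disjoint union of finite \'etale $U$-schemes and maps onto $U$. Coverings are stable under base change and composition.

\begin{lemma}\label{lem:unip}
Let $A_1\subseteq A_2\subseteq\cdots$ and $B_1\subseteq B_2\subseteq\cdots$ be chains of closed immersions of connected commutative unipotent perfect algebraic groups over a perfect field, with unions $A$ and $B$. Let $\varphi\colon A\to B$ be a homomorphism inducing surjections $A_j\to B_j$ whose kernels all have dimension $d$. Then there is a morphism $\rho\colon A\to\BA^d$ such that $(\varphi,\rho)\colon A\to B\times\BA^d$ is a covering. This covering is finite if the chains are constant, and an isomorphism if all the kernels are connected.
\end{lemma}

\begin{proof}
The identity components of the kernels form an increasing chain of connected groups of dimension $d$, so they all equal one group $H$. As the ground field is perfect, $H$ is a successive extension of copies of $\BG_a$. Hence $H\cong\BA^d$ as a scheme, and $H$-torsors over affine schemes are trivial.

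Let $C_j$ be the quotient group $A_j/H$, which is affine, and let $C=\bigcup_jC_j$. We have $A_j\cong C_j\times\BA^d$ over $C_j$. Since $C_j$ is closed in $C_{j+1}$, any section of $A_j\to C_j$ extends to a section of $A_{j+1}\to C_{j+1}$. Choosing compatible sections, we get $A\cong C\times\BA^d$ over $C$. Let $\rho$ be the second projection.

The map $C_j\to B_j$ is a surjective homomorphism of perfect groups with finite kernel, so it is finite \'etale. It is an isomorphism if the kernel of $A_j\to B_j$ is connected. For $i\ge j$, the preimage of $B_j$ in $C_i$ is finite \'etale over $B_j$. The closed immersions between these preimages are therefore open, and their union is a disjoint union of finite \'etale $B_j$-schemes. Thus $C\to B$ is a covering, and the remaining assertions follow.
\end{proof}

\section{Comparison Maps}\label{sec:3}

\subsection{Definition and d\'evissage}
We work over an affine base $U$. A \emph{triple} $(H,H_0,\Theta)$ consists of a group functor $H$, a subgroup functor $H_0$ and an automorphism $\Theta$ of $H$. We put $H_1=\Theta(H_0)$.

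\begin{definition}
A \emph{comparison map of type $(a,a')$} for $(H,H_0,\Theta)$ is a morphism of the form
\begin{align*}
\Psi\colon H/H_0\times\BA^a&\longrightarrow H/H_1\times\BA^{a'},\\
(x,t)&\longmapsto\bigl(h(x,t)\,s(x)^{-1}\Theta(s(x))H_1,\ \theta(x,t)\bigr),
\end{align*}
where $s$ is a section of $H\to H/H_0$, and $h$ and $\theta$ are morphisms from $H/H_0\times\BA^a$ to $H_0$ and to $\BA^{a'}$.
\end{definition}

If $Z\subseteq H$ is a subfunctor with $H_0ZH_1=Z$, the definition gives
\begin{equation}\label{eq:pullback}
\Psi^{-1}\bigl(Z/H_1\times\BA^{a'}\bigr)=\{gH_0\mid g^{-1}\Theta(g)\in Z\}\times\BA^a .
\end{equation}

\begin{lemma}\label{lem:dev}
Let $V\subseteq H$ be a central subgroup with $\Theta(V)=V$. Put $\bar H=H/V$ and $\Lambda_i=V\cap H_i$, and let $\bar H_i$ be the image of $H_i$ in $\bar H$. Assume that $H\to\bar H$ and $H_0\to\bar H_0$ have sections. Let $\bar\Psi$ and $\Psi_V$ be comparison maps for $(\bar H,\bar H_0,\Theta)$ and $(V,\Lambda_0,\Theta)$, of types $(a,a')$ and $(c,c')$. Then $(H,H_0,\Theta)$ has a comparison map of type $(a+c,a'+c')$ which is the composite of a base change of $\Psi_V$ and a base change of $\bar\Psi$.
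\end{lemma}

\begin{proof}
Let $(\bar s,\bar h,\bar\theta)$ and $(s_V,h_V,\theta_V)$ define the given maps. Using the two sections, lift $\bar s$ and $\bar h$ to morphisms $\tilde s$ and $\tilde h$ with values in $H$ and $H_0$. The group $V/\Lambda_i$ acts simply transitively on the fibres of $H/H_i\to\bar H/\bar H_i$. Hence
\[
s(x,z)=\tilde s(x)s_V(z)
\]
identifies $\bar H/\bar H_0\times V/\Lambda_0$ with $H/H_0$ and defines a section of $H\to H/H_0$. Put $h=\tilde hh_V$ and $\theta=(\bar\theta,\theta_V)$, and let $\Psi$ be the resulting comparison map.

Let $D=\bar H/\bar H_0\times\BA^a$ and $\gamma=\tilde h\tilde s^{-1}\Theta(\tilde s)\colon D\to H$. Since $V$ is central, we have
\[
hs^{-1}\Theta(s)=\gamma\cdot h_Vs_V^{-1}\Theta(s_V).
\]
So $\Psi$ is the composite of $\mathrm{id}_D\times\Psi_V$ with the map
\[
D\times V/\Lambda_1\times\BA^{c'}\longrightarrow H/H_1\times\BA^{a'}\times\BA^{c'},\qquad(\delta,z,t)\longmapsto(\gamma(\delta)zH_1,\bar\theta(\delta),t).
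\]
By simple transitivity, this map is the base change of $\bar\Psi$ along the projection to $\bar H/\bar H_1\times\BA^{a'}$.
\end{proof}

For a commutative triple $(V,\Lambda_0,\Theta)$ we write additively and put $\Lambda_1=\Theta\Lambda_0$ and $\Lambda'=\Lambda_0+\Lambda_1$. Then $\Theta-1$ induces a homomorphism $\varphi\colon V/\Lambda_0\to V/\Lambda'$.

\begin{lemma}\label{lem:ab}
Assume that $V\to V/\Lambda_0$ and $\Lambda_0\to\Lambda'/\Lambda_1$ have sections. Let
\[
(\psi,\theta)\colon V/\Lambda_0\times\BA^a\longrightarrow V/\Lambda_1\times\BA^{a'}
\]
be a morphism with $\psi(z,t)\equiv\varphi(z)$ modulo $\Lambda'$. Then $(\psi,\theta)$ is a comparison map.
\end{lemma}

\begin{proof}
Let $s$ be the first section. The difference $\psi(z,t)-(\Theta-1)s(z)$ lies in $\Lambda'/\Lambda_1$. Let $h(z,t)\in\Lambda_0$ be its image under the second section.
\end{proof}

We construct comparison maps in four cases.
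\begin{itemize}
\item \textbf{Case 0.} $H=J$, for a normalized pair.
\item \textbf{Case 1.} $H=LN$, for a normalized pair, with $\Phi$ twisted by a point of $\CI_M$.
\item \textbf{Case 2.} $H=LN$, for arbitrary $b\in M(\bF)$, over a perfect field.
\item \textbf{Case 3.} $H=LN$, for arbitrary $b\in M(\bF)$, over an affine base.
\end{itemize}

\subsection{}
We begin with Case 0. Let $(P,b)$ be normalized, and let $V=J^r/J^{r+}$. The image $\Lambda_0$ of $J_0\cap J^r$ is a linear subspace of $V$, and $\Lambda_1=\Phi\Lambda_0$ is a subspace of the same dimension. By Lang's theorem, $\Phi-1$ is surjective on $V$. Hence $\varphi\colon V/\Lambda_0\to V/\Lambda'$ is surjective, with kernel of dimension
\[
d=\dim\Lambda'/\Lambda_0=\dim\Lambda'/\Lambda_1 .
\]
Lemma \ref{lem:unip} and a linear splitting give a surjective finite \'etale morphism
\[
V/\Lambda_0\longrightarrow V/\Lambda'\times\BA^d\cong V/\Lambda_1
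\]
lifting $\varphi$. By Lemma \ref{lem:ab}, it is a comparison map.

Applying Lemma \ref{lem:dev} finitely many times, we get a surjective finite \'etale comparison map for each quotient $J/J^r$. For large $r$, the group $J^r$ lies in $J_0$, and hence in $\Phi(J_0)$. We then lift $s$ and $h$ to $J$ and $J_0$ by the sections of \S\ref{sec:2.5}. This proves the following.

\begin{proposition}\label{prop:0}
Let $(P,b)$ be normalized. Then $(J,J_0,\Phi)$ has a comparison map of type $(0,0)$ which is finite \'etale and surjective.
\end{proposition}

\subsection{}
Next we treat Case 1. Let $(P,b)$ be normalized, let $U=\Spec R$ and let $c\in\CI_M(R)$. Put $\Theta=\Ad(c)\circ\Phi$. Let $V=N^i/N^{i+1}$ be a layer of $N$. The image $\Lambda_0$ of $N_0\cap LN^i$ in $V$ is a monomial lattice.

Since the slopes are negative, $\Phi^{-1}$ is topologically nilpotent on $V$. So
\[
\Gamma_j=\sum_{n\ge j}\Phi^{-n}V(\BW)\qquad(j\in\BZ)
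\]
is a decreasing chain of lattices with union $V$, and $\Gamma_j\subseteq\Lambda_0$ for large $j$. These lattices are monomial, as $\Phi$ permutes the root lines. They are stable under $\CI_M$, as $\CI_M$ stabilizes $V(\BW)$ and is normalized by $\Phi$. It follows that $\Theta^{-1}\Gamma_j=\Gamma_{j+1}$.

Let $s\colon V/\Lambda_0\to V$ be the truncation section. Consider the comparison map
\[
\Psi_V\colon V/\Lambda_0\longrightarrow V/\Theta\Lambda_0,\qquad z\longmapsto\Theta(s(z))-s(z).
\]
We have $\Theta^{-1}\Psi_V(z)=z-\xi(z)$, where $\xi(z)$ is the class of $\Theta^{-1}(s(z))$ in $V/\Lambda_0$. By \eqref{eq:lip},
\[
z\equiv z'\bmod\Gamma_j+\Lambda_0\quad\Longrightarrow\quad\xi(z)\equiv\xi(z')\bmod\Gamma_{j+1}+\Lambda_0 .
\]
Let $z_0$ be a point of $V/\Lambda_0$ with values in a perfect $R$-algebra. Any two points with values in this algebra become equal after finitely many iterations of $z\mapsto z_0+\xi(z)$. Applied to a point and its image, this shows that a fixed point exists. Applied to two fixed points, it shows that they agree. So $z\mapsto z-\xi(z)$ is bijective on all points, and $\Psi_V$ is an isomorphism. Lemma \ref{lem:dev} now gives the following.

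\begin{proposition}\label{prop:1}
Let $(P,b)$ be normalized and $c\in\CI_M(R)$. Then over $\Spec R$, the triple $(LN,N_0,\Ad(c)\circ\Phi)$ has a comparison map of type $(0,0)$ which is an isomorphism.
\end{proposition}

\subsection{}\label{sec:3.4}
For Cases 2 and 3, let $b\in M(\bF)$ be arbitrary. Let $v\in\tW_M$, and let $m\in LM(R)$ satisfy
\begin{equation}\label{eq:frame}
m^{-1}b\s(m)\in\dot v\,\CK'_M(R).
\end{equation}
Put
\[
\Theta=\Ad(m^{-1}b\s(m))\circ\s=\Ad(m)^{-1}\circ\Phi\circ\Ad(m).
\]
Since $\CK'_M$ normalizes $\s(N_0)=\CK'\cap LN$, we have
\begin{equation}\label{eq:N1}
\Theta(N_0)=LN\cap\dot v\CK'\dot v^{-1}.
\end{equation}
So in each layer $V$ the lattices $\Lambda_0$, $\Lambda_1$ and $\Lambda'$ are monomial, and Lemma \ref{lem:ab} applies. We transport the lattices of \S\ref{sec:2.4} by $\Ad(m)^{-1}$ and denote the results again by $\Gamma$ and $\Gamma'$. They satisfy \S\ref{sec:2.4} (a) and (b) with $\Theta$ in place of $\Phi$.

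Suppose now that $R$ is a perfect field. For large $j$, put
\[
A_j=\e^{-j}\Gamma/\Lambda_0,\qquad B_j=\e^{-j}\Gamma'/\Lambda' .
\]
These are connected commutative unipotent groups, whose dimensions are the lengths $\ell$ of the corresponding $\BW(R)$-modules. By \S\ref{sec:2.4} (b), the map $\varphi$ induces surjections $A_j\to B_j$. As $\Theta$ preserves lengths, the kernels have dimension
\[
d=\ell(\e^{-j}\Theta\Gamma/\Lambda_1)-\ell(\e^{-j}\Gamma'/\Lambda')=\ell(\Lambda'/\Lambda_1)-e_V .
\]
By Lemma \ref{lem:unip} and \eqref{eq:split}, we obtain a covering
\[
V/\Lambda_0\times\BA^{e_V}\longrightarrow V/\Lambda'\times\BA^{d+e_V}\cong V/\Lambda_1
\]
lifting $\varphi$. It is a comparison map by Lemma \ref{lem:ab}.

If $0$ is not a slope of $V$, then $\Theta-1$ is an isomorphism from $\e^{-j}\Gamma/\e^j\Gamma$ to $\e^{-j}\Gamma'/\e^j\Gamma'$. For large $j$, the kernel of $A_j\to B_j$ is then a quotient of the connected group $\Lambda'/\e^j\Gamma'$. So our covering is an isomorphism. Using Lemma \ref{lem:dev}, we arrive at the following.

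\begin{proposition}\label{prop:2}
Let $R$ be a perfect field, and let $m$ and $\Theta$ be as above. Then $(LN,N_0,\Theta)$ has a comparison map of type $(e,0)$ which is a covering. It is an isomorphism if no layer of $N$ has slope $0$.
\end{proposition}

\subsection{}
Finally we treat Case 3. We keep the notation of \S\ref{sec:3.4}, but $R$ is now any perfect $k$-algebra. The matrices of $m$ and $m^{-1}$ on a layer $V$ have bounded denominators. So we can scale $\Gamma$ and choose $j$ such that $\e^j\Lambda_0\subseteq\Gamma\subseteq\Lambda_0$. Then $\Theta\Gamma\subseteq\Lambda_1$ and $\Gamma'\subseteq\Lambda'$. Consider the functors
\[
Q=\Lambda_0/\Gamma,\qquad Q'=\Gamma/\e^j\Lambda_0 .
\]
We do not need either of them to be an affine space. We only use that $\Theta$ induces an isomorphism $Q\cong\Lambda_1/\Theta\Gamma$, and that \eqref{eq:split} gives
\begin{equation}\label{eq:QQ}
Q\times Q'\cong\Lambda_0/\e^j\Lambda_0\cong\BA^{r_V},\qquad r_V=j\dim V.
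\end{equation}

The map $\Theta-1\colon V/\Gamma\to V/\Gamma'$ is a covering. Indeed, up to $\Ad(m)$ it is defined over $k$, and there Lemma \ref{lem:unip} applies with $d=0$ to the groups $\e^{-i}\Gamma/\Gamma$ and $\e^{-i}\Gamma'/\Gamma'$. By \S\ref{sec:2.4} (b), it is an isomorphism if $0$ is not a slope of $V$. Using \eqref{eq:split} and \S\ref{sec:2.4} (a), we form the composite
\begin{align*}
V/\Lambda_0\times Q\times\BA^{e_V}\cong V/\Gamma\times\BA^{e_V}&\xrightarrow{\ \Theta-1\ }V/\Gamma'\times\Gamma'/\Theta\Gamma\cong V/\Theta\Gamma\\
&\cong V/\Lambda_1\times\Lambda_1/\Theta\Gamma\cong V/\Lambda_1\times Q.
\end{align*}
The first isomorphism is over $V/\Lambda_0$, and all isomorphisms after the arrow are over $V/\Lambda'$. So the composite lifts $\varphi$. We multiply both sides by $Q'$ and apply \eqref{eq:QQ} and Lemma \ref{lem:ab}. This gives a comparison map of type $(e_V+r_V,r_V)$. By Lemma \ref{lem:dev}, we conclude as follows.

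\begin{proposition}\label{prop:3}
Let $m$ and $\Theta$ be as in \S\ref{sec:3.4}. For some $r\ge0$, the triple $(LN,N_0,\Theta)$ over $\Spec R$ has a comparison map of type $(e+r,r)$ which is a covering. It is an isomorphism if no layer of $N$ has slope $0$.
\end{proposition}

\section{Main Result}\label{sec:4}

\subsection{}
Let $(P,b)$ be normalized. For $w,x\in\tW$, put
\begin{align*}
X_{w,x}&=X_w(b)\cap\CU\dot x\CK/\CK,\\
\Sigma_{w,x}&=\CU b\s(\dot x)\CK'/\CK'\ \cap\ \dot x\CK\dot w\CK'/\CK'.
\end{align*}

\begin{theorem}\label{thm:main}
There is a surjective finite \'etale morphism $X_{w,x}\to\Sigma_{w,x}$. It is an isomorphism if $M=T$.
\end{theorem}

\begin{proof}
The substitution \eqref{eq:conj} replaces $x$ by $1$ in both varieties, by right multiplication with $\dot x^{-1}$ and $\s(\dot x)^{-1}$ respectively. So we assume $x=1$. Put $\CU_0=\CU\cap\CK=N_0\rtimes J_0$ and
\[
\CU_1=\Phi(\CU_0)=\CU\cap b\CK'b^{-1}=\Phi(N_0)\rtimes\Phi(J_0).
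\]
Then $X_{w,1}\subseteq\CU/\CU_0$, and
\[
\Sigma_{w,1}=\{u\,\CU_1\in\CU/\CU_1\mid ub\in\CK\dot w\CK'\}.
\]

Let $U=J/J_0$, which is an affine space. By Proposition \ref{prop:0}, there are a section $s\colon U\to J$ and a morphism $h\colon U\to J_0$ such that, with $c=s^{-1}\Phi(s)\in J(U)$, the map
\[
\Psi_J\colon U\longrightarrow J/\Phi(J_0),\qquad y\longmapsto h(y)c(y)\Phi(J_0)
\]
is finite \'etale and surjective. Put $\Theta=\Ad(c)\circ\Phi$, an automorphism of $LN_U$.

We identify $(LN/N_0)_U$ with $\CU/\CU_0$ by $(y,n)\mapsto s(y)n$. For $g=s(y)n$ we have
\[
g^{-1}b\s(g)=n^{-1}\Theta(n)\,c(y)b.
\]
The subfunctor
\[
Z=\{(y,z)\in LN_U\mid z\,c(y)b\in\CK\dot w\CK'\}
\]
is stable under $N_0$ on the left and under $\Theta(N_0)$ on the right. Let $\Psi_N$ be the isomorphism of Proposition \ref{prop:1}. By \eqref{eq:pullback}, it restricts to an isomorphism over $U$
\begin{equation}\label{eq:key}
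X_{w,1}\cong Z/\Theta(N_0).
\end{equation}

Since $\Theta(N_0)=c\,\Phi(N_0)c^{-1}$, we have a commutative square
\[
\begin{array}{ccc}
LN_U/\Theta(N_0)&\longrightarrow&\CU/\CU_1\\
\downarrow&&\downarrow\\
U&\xrightarrow{\ \Psi_J\ }&J/\Phi(J_0),
\end{array}
\]
whose top arrow sends $(y,z)$ to $h(y)z\,c(y)\,\CU_1$. The square is cartesian. Indeed, the fibre of the right arrow over $\Psi_J(y)$ is $h(y)\,LN\,c(y)\,\CU_1/\CU_1$, and the stabilizer of $c(y)\,\CU_1$ in $LN$ is $\Theta(N_0)$. So the top arrow is finite \'etale and surjective. Since $h(y)\in\CK$, the preimage of $\Sigma_{w,1}$ under it is $Z/\Theta(N_0)$. Together with \eqref{eq:key}, this proves the first assertion.

If $M=T$, then $J=J_0$, and $\Psi_J$ is the identity of a point.
\end{proof}

\begin{example}
Let $\CK=G(\BW)$, $P=B=TN$ and $b=\e^\eta$. Suppose that the $\s$-average of $\eta$ is regular and antidominant. For all cocharacters $\lambda$ and $\mu$ we obtain
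\[
X_\mu(\e^\eta)\cap LN\,\e^\lambda\CK/\CK\ \cong\ LN\,\e^{\eta+\s(\lambda)-\lambda}\CK/\CK\ \cap\ \CK\e^\mu\CK/\CK .
\]
So $X_\mu(\e^\eta)$ is a disjoint union of locally closed copies of Mirkovi\'c-Vilonen intersections.
\end{example}

\section{Reduction to a Levi Subgroup}\label{sec:5}

\subsection{}
Let $b\in M(\bF)$ be arbitrary. Put $\Fl_P=LP/(\CK\cap LP)$ and $\Fl_M=LM/\CK_M$. Let $\beta\colon\Fl_P\to\Fl_M$ be the projection. For $w\in\tW$ and $v\in\tW_M$, we define
\begin{align*}
Y_v&=\{m\in\Fl_M\mid m^{-1}b\s(m)\in\CK_M\dot v\CK'_M\},\\
X^P_{w,v}&=\{g\in\beta^{-1}(Y_v)\mid g^{-1}b\s(g)\in\CK\dot w\CK'\},\\
S_{w,v}&=LN\,\dot v\CK'/\CK'\ \cap\ \CK\dot w\CK'/\CK'.
\end{align*}
From now on, $\beta$ denotes the restriction $X^P_{w,v}\to Y_v$.

\begin{definition}
A \emph{frame} of a morphism $\Spec R\to Y_v$ is a lift $m\in LM(R)$ satisfying \eqref{eq:frame}.
\end{definition}

\begin{lemma}\label{lem:frames}
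Frames exist over perfect fields and \'etale-locally on $Y_v$. They exist Zariski-locally if $\CK$ is an Iwahori subgroup or $G=\mathrm{GL}_n$. If $\CK$ is an Iwahori subgroup, then every morphism $\Spec R\to Y_v$ which lifts to $LM$ has a frame.
\end{lemma}

\begin{proof}
Lifts $m$ exist locally in the stated topologies by \S\ref{sec:2.2} (b). They exist over fields by \S\ref{sec:2.2} (c), since the Iwahori orbits cover $\Fl_M$. By \S\ref{sec:2.2} (d), we can write $m^{-1}b\s(m)=\kappa\dot v\kappa'$ with $\kappa\in\CK_M$ and $\kappa'\in\CK'_M$. This is possible Zariski-locally, and globally in the Iwahori case. Then $m\kappa$ is a frame.
\end{proof}

\begin{theorem}\label{thm:levi}
Let $b\in M(\bF)$, $w\in\tW$ and $v\in\tW_M$. Let $U=\Spec R\to Y_v$ be a morphism, and put $X_U=X^P_{w,v}\times_{Y_v}U$.
\begin{enumerate}
\item If $R$ is a perfect field, there is a covering $X_U\times\BA^e\to U\times S_{w,v}$ over $U$.
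\item If $U\to Y_v$ has a frame, then for some $r\ge0$ there is a covering $X_U\times\BA^{e+r}\to U\times S_{w,v}\times\BA^r$ over $U$.
\end{enumerate}
If no layer of $N$ has slope $0$, these coverings are isomorphisms.
\end{theorem}

\begin{proof}
In both cases there is a frame $m$, by Lemma \ref{lem:frames}. Define $\Theta$ as in \S\ref{sec:3.4}. The map $n\mapsto mn$ identifies $(LN/N_0)_U$ with $\Fl_P\times_{\Fl_M}U$, and
\[
(mn)^{-1}b\s(mn)=n^{-1}\Theta(n)\cdot m^{-1}b\s(m)\in n^{-1}\Theta(n)\,\dot v\CK'.
\]
Put $Z=\{z\in LN_U\mid z\dot v\in\CK\dot w\CK'\}$. Then $X_U=\{nN_0\mid n^{-1}\Theta(n)\in Z\}$. By \eqref{eq:N1}, we have $N_0Z\,\Theta(N_0)=Z$ and $Z/\Theta(N_0)=U\times S_{w,v}$. It remains to apply \eqref{eq:pullback} to the comparison maps of Propositions \ref{prop:2} and \ref{prop:3}.
\end{proof}

\begin{example}
Coverings cannot be avoided in slope $0$. Take $G=\mathrm{GL}_2$ in equal characteristic, $\CK=G(\BW)$, $M=T$, $b=1$, $v=1$ and $\dot w=\operatorname{diag}(\e,\e^{-1})$. Then $S_{w,v}\cong\BG_m$. The fibre of $\beta$ over the base point consists of the $z\in\bF/\CO_{\bF}$ for which $\s(z)-z$ has valuation $-1$. This is a disjoint union of copies of $\BA^1\setminus\mathbb F_q$, each of which covers $\BG_m$ by $a\mapsto a^q-a$.
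\end{example}

\subsection{}
For normalized pairs, no stabilization is needed over the Iwahori strata of the base.

\begin{theorem}\label{thm:exact}
Let $(P,b)$ be normalized, $w\in\tW$ and $v,x\in\tW_M$. Over $Y_v\cap\CI_M\dot x\CK_M/\CK_M$, the morphism $\beta$ is a Zariski-locally trivial bundle with fibre $S_{w,v}$. This bundle is trivial if $\CK$ is an Iwahori subgroup.
\end{theorem}

\begin{proof}
We make the substitution \eqref{eq:conj} and replace $v$ by $xv\s(x)^{-1}$. As $\dot x$ normalizes $LN$, this does not change the isomorphism class of $S_{w,v}$. So we assume $x=1$, and we use the notation of the proof of Theorem \ref{thm:main}. The orbit $\CI_M\CK_M/\CK_M$ equals $U=J/J_0$, and its preimage in $\Fl_P$ is $\CU/\CU_0$. By \eqref{eq:key}, it suffices to trivialize $Z/\Theta(N_0)$ over $U\cap Y_v$.

On $U\cap Y_v$, the element $cb=s^{-1}b\s(s)$ lies in $\CK_M\dot v\CK'_M$. By \S\ref{sec:2.2} (d), we have $cb\in\kappa\dot v\CK'_M$ for a morphism $\kappa$ with values in $\CK_M$. Such a $\kappa$ exists Zariski-locally, and globally in the Iwahori case. Conjugation by $\kappa^{-1}$ carries $Z$ to $\{z\mid z\dot v\in\CK\dot w\CK'\}$, and it carries $\Theta(N_0)$ to $LN\cap\dot v\CK'\dot v^{-1}$. This is the required trivialization.
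\end{proof}

\section{Applications}\label{sec:6}

In this section we assume that $\CK_M$ is $\s$-stable, so that $Y_v$ is an affine Deligne-Lusztig variety for $M$ in the usual sense.

\subsection{}
We first describe the irreducible components of $X^P_{w,v}$ of all dimensions.

\begin{corollary}
Suppose that no layer of $N$ has slope $0$. Then the irreducible components of $X^P_{w,v}$ are in bijection with the pairs $(C,D)$ of irreducible components of $Y_v$ and of $S_{w,v}$. The product of $\BA^e$ with the component attached to $(C,D)$ is birational to $C\times D$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:levi} (2), the morphism $\beta$ is \'etale-locally a product after multiplication by an affine space. So the generic points of $X^P_{w,v}$ are the generic points of the fibres over the generic points of $Y_v$. The residue field $k'$ at the generic point $y$ of $C$ is perfect. Hence Theorem \ref{thm:levi} (1) gives $\beta^{-1}(y)\times\BA^e\cong(S_{w,v})_{k'}$. As $k$ is algebraically closed, the irreducible components of the right-hand side are the $D_{k'}$.
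\end{proof}

\subsection{}
Next let $\CK=G(\BW)$, let $\mu$ be a minuscule cocharacter and let $\lambda\in X_*(T)$. We take $\dot w=\e^\mu$ and $\dot v=\e^\lambda$. This is the situation arising from Rapoport-Zink spaces at hyperspecial level. Let $d_\lambda$ be the number of roots $\alpha$ of $N$ with $\langle\alpha,\lambda\rangle=1$.

\begin{corollary}\label{cor:minuscule}
Let $(P,b)$ be normalized. Then $X^P_{\mu,\lambda}$ is empty unless $\lambda\in W_0\mu$. For $\lambda\in W_0\mu$, every fibre of $\beta\colon X^P_{\mu,\lambda}\to Y_\lambda$ is an affine space of dimension $d_\lambda$. Moreover,
\[
\beta^*\colon H^*(Y_\lambda,\BZ/n)\longrightarrow H^*(X^P_{\mu,\lambda},\BZ/n)
\]
is an isomorphism for all $n$ prime to $q$.
\end{corollary}

\begin{proof}
Let $N_B$ be the unipotent radical of $B$. As $\mu$ is minuscule, $\CK\e^\mu\CK/\CK$ is a partial flag variety of $G_k$. It is the union of the Bruhat cells $N_B(\BW)\e^{\lambda'}\CK/\CK$ with $\lambda'\in W_0\mu$. The $LN_B$-orbits of distinct points $\e^{\lambda'}\CK$ are disjoint. So $S_{\mu,\lambda}$ is empty unless $\lambda\in W_0\mu$, and in that case it lies in the cell of $\lambda$. Writing $N_B=N\rtimes(N_B\cap M)$ and projecting to $\Fl_M$, we get
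\[
S_{\mu,\lambda}=N(\BW)\e^\lambda\CK/\CK\cong\BA^{d_\lambda}.
\]
Since $e=0$, the first two assertions follow from Theorem \ref{thm:levi} (1).

By Theorem \ref{thm:levi} (2), we have $X_U\times\BA^r\cong U\times\BA^{d_\lambda+r}$ for $U$ in an \'etale cover of $Y_\lambda$. Homotopy invariance of \'etale cohomology then shows that $\BZ/n\to R\beta_*\BZ/n$ is an isomorphism.
\end{proof}

\subsection{}
Finally, let $\CK$ be an Iwahori subgroup with $\CK_M=\CI_M$. Suppose that $v\in\tW_M$ has geometric Coxeter type in the sense of \cite[Definition 5.5]{NSY}. By \cite[Propositions 3.4--3.6 and \S5.2]{NSY}, the inclusion $Y_v\to\Fl_M$ lifts to $LM$. By \cite[Theorem 5.7]{NSY}, each irreducible component of $Y_v$ has the form
\[
C\cong X'\times\BG_m^a\times\BA^{a'},
\]
where $X'$ is a classical Deligne-Lusztig variety of Coxeter type. In particular $C$ is affine, and it has a frame by Lemma \ref{lem:frames}. Theorem \ref{thm:levi} (2) therefore gives a global product decomposition, with no condition on $w$.

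\begin{corollary}\label{cor:cox}
Let $\CK$, $v$ and $C$ be as above, and suppose that no layer of $N$ has slope $0$. For every $w\in\tW$, there is an $r\ge0$ such that
\[
\beta^{-1}(C)\times\BA^{e+r}\cong X'\times\BG_m^a\times\BA^{a'+r}\times S_{w,v}.
\]
\end{corollary}

\end{document}
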